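\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\sword}{0^{\mathrm{sword}}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}
\title[Absoluteness for arbitrarily many cofinality quantifiers]{Absoluteness for the theory of the inner model constructed from arbitrarily many cofinality quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Ya'ar by showing that set forcing cannot change the theory of the model constructed from infinitely many cofinality quantifiers. Any ordinal number of quantifiers is allowed, and one measurable cardinal of Mitchell order 2 replaces the proper class of Woodin cardinals used in the finite case. We also prove a converse. Absoluteness for $n$ quantifiers is equivalent to the existence of an iterable measure of reflection rank $n+1$, and absoluteness for all lengths is equivalent to the existence of such measures of all ranks. With a proper class of Woodin cardinals, the theory of the model constructed from the whole cofinality function is absolute as well.
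\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} associate an inner model with each extension of first order logic, by using that logic in the successor step of G\"odel's construction. The cofinality $\omega$ quantifier gives the model $C^*$. They show that, given a proper class of Woodin cardinals, no set forcing changes its theory \cite[Theorem 5.18]{KMV}. From the same hypothesis, Ya'ar \cite{Y} obtained this for the model $C^*_{<\lambda_1,\dots,<\lambda_n}$ built with the quantifiers $Q^{\cf}_{<\lambda_i}$ (``the cofinality is less than $\lambda_i$''). He also showed that the theory is the same for all regular uncountable $\lambda_1<\dots<\lambda_n$. His proof composes $n$ stationary tower embeddings. He observed that a direct limit of infinitely many of them gets cofinalities wrong, and left the case of infinitely many quantifiers open.

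We settle this case and identify the large cardinals involved. The results, collected in Section \ref{s:main}, are as follows.
\begin{enumerate}
\item Absoluteness holds for $\theta$ quantifiers, in the sense of Definition \ref{d:part}, for every ordinal $\theta$. One measurable cardinal of Mitchell order 2 suffices.
\item For $n<\omega$ quantifiers, absoluteness is \emph{equivalent} to the existence of an iterable measure of rank $n+1$, in the sense of Definition \ref{d:str}. For infinite $\theta$, rank $\theta+1$ is sufficient and rank $\theta$ is necessary.
\item Under the hypothesis of \cite{Y}, even the theory of $L[\cf]$ is absolute.
\end{enumerate}

Instead of a stationary tower we iterate a small structure, using each measure until it has produced $\omega$ critical points of a prescribed cofinality. The difficulty is that a measure which is iterated $\omega_2$ times also produces critical points of cofinality $\omega_1$. If its large sets reflect to smaller measures, these extra points cannot be told apart from those produced by the smaller measures. The rank counts how often such reflection can be repeated.

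Turning a class of ordinals into Prikry sequences over an iterate is the method used for $C^*$ in \cite{KMV,Y2}. Welch \cite{W} used it to get forcing absoluteness for $L[\mathrm{Card}]$, and it is developed in \cite{FGM,HW}, with the genericity criteria of Fuchs \cite{Fu} and Ben-Neria \cite{BN} for Magidor iterations. Our forcing is a variant which forgets to which sequence each point belongs. We present it by a topology on finite sets, in the manner of Louveau \cite{Lo}. The reflection property is akin to Mitchell's weak repeat points and accumulation points (see \cite{Mi}) and to the reflection of formulas in \cite{HW}. In the converse, recovering a missing measure inside the model follows \cite{W,HW}, and coding by Namba forcing follows \cite{KMV}.

\begin{defn}\label{d:part}
A \emph{partition} is a class $R$ of infinite regular cardinals such that for every infinite regular $\mu$ there is a largest $\rho\in R$ with $\rho\le\mu$. Let $\omega=\rho_0<\rho_1<\cdots$ enumerate $R$. If $R$ is a set, it has a last member $\rho_\theta$, and $\theta$ is its \emph{length}; we always assume $\theta\ge1$. The \emph{label} $A(\alpha)$ of a limit ordinal $\alpha$ is the largest $j$ with $\rho_j\le\cf(\alpha)$. Other ordinals have label $0$. Thus $A(\alpha)\le\alpha$. Put $C_R=L[A]$.

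$\Abs(\theta)$ says that the models $(C_R,\in)$ have the same theory, as $R$ ranges over the partitions of length $\theta$ with $\theta<\rho_1$ in all set-generic extensions of $V$.
\end{defn}

A linear order in $C_R$ has a cofinal well-ordered subset in $C_R$, so $C_R$ can evaluate the quantifiers $Q^{\cf}_{<\rho_j}$ using $A$. Conversely, these quantifiers define each class $A^{-1}\{j\}$. Hence $C_R=C^*_{<\lambda_1,\dots,<\lambda_n}$ for $R=\{\omega,\lambda_1,\dots,\lambda_n\}$, and $\Abs(n)$ is the conclusion of \cite{Y}. For infinite $R$, the model $C_R$ uses the quantifiers uniformly in $j$. The possibly smaller model in which each formula mentions finitely many of them is definable in $(C_R,\in,A)$.

\begin{defn}\label{d:str}
A \emph{structure} is a tuple $M=(H,\in,\vec U,U)$ such that:
\begin{itemize}
\item $H$ is a transitive model of $\mathrm{ZFC}^-$ (with Collection and well-ordering) with a largest cardinal $\kappa$, called the \emph{top};
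\item $\vec U=\langle U_\gamma\mid\gamma\in\Delta\rangle\in H$, where $\Delta\subseteq\kappa$ and $U_\gamma$ is in $H$ a normal measure on $\gamma$;
\item $U=U_\kappa$ is a normal $H$-ultrafilter on $\kappa$, and $U\cap z\in H$ for all $z\in H$;
\item $\Delta\cap\gamma\notin U_\gamma$ for all $\gamma\in\Delta\cup\{\kappa\}$.
\end{itemize}
It is \emph{iterable} if all its linear iterations by these measures and their images are well-founded.

A set $X\subseteq\gamma$ \emph{reflects to} $\gamma'\in\Delta\cap\gamma$ if $X\cap\gamma'\in U_{\gamma'}$. The \emph{rank} $r(\gamma)$ of $\gamma\in\Delta\cup\{\kappa\}$, or of $U_\gamma$, is the least $j\ge1$ such that some $X\in U_\gamma$ reflects to no $\gamma'$ with $r(\gamma')\ge j$. The rank of $M$ is $r(\kappa)$. We call $M$ \emph{diagonal} if every $X\in U$ reflects to some $\gamma$ with $r(\gamma)=\gamma$.
\end{defn}

By induction, $r(\gamma)\le\gamma$. If $1\le j<r(\gamma)$, then each $X\in U_\gamma$ reflects to a cardinal of rank exactly $j$, namely the least one of rank $\ge j$ to which it reflects.

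Our iterations have strictly increasing critical points. We write $M_\alpha$ for the models, $i_{\alpha\beta}$ for the maps, $U^\alpha$ for the measure used at stage $\alpha$, and $\kappa_\alpha$ for its critical point. We write $\Delta^\alpha,r^\alpha$ for the images of $\Delta,r$. The following facts are standard (cf.\ \cite[Chapter 4]{Z}).
\begin{itemize}
\item The maps are cofinal, elementary for $\in$-formulas, and $\Sigma_1$-elementary for formulas mentioning $U$. Every element of $M_\beta$ is $i_{0\beta}(f)(\vec\gamma)$, with $f\in H$ and $\vec\gamma$ a finite tuple of earlier critical points.
\item For $\alpha<\beta$, the models $M_\alpha,M_\beta$ have the same subsets of $\kappa_\alpha$, and $\kappa_\alpha\notin\Delta^\beta$. The range of $i_{\alpha\beta}$ omits $[\kappa_\alpha,i_{\alpha\beta}(\kappa_\alpha))$, and $\kappa_\alpha\in i_{\alpha\beta}(X)$ iff $X\cap\kappa_\alpha\in U^\alpha$.
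\item The \emph{thread} of $\gamma\in M_\beta$ is $\{\kappa_\alpha\mid\alpha<\beta,\ i_{\alpha\beta}(\kappa_\alpha)=\gamma\}$. It is closed below $\gamma$. If it is unbounded in $\gamma$, then every set in the measure on $\gamma$ contains a tail of it.
\item Iterability passes to hulls, by copying. It persists to generic extensions, since its failure is witnessed by a branch through a tree of finite attempts.
\end{itemize}

\begin{lem}\label{l:exist}
If some normal measure $D$ on $\kappa$ concentrates on measurable cardinals, there is an iterable diagonal structure with $H=H(\kappa^+)$. There is also an iterable diagonal structure if $\sword$ exists. In both cases there are iterable structures of arbitrarily large rank.
\end{lem}

\begin{proof}
Let $\vec U$ choose a measure of order $0$ on each measurable below $\kappa$, and let $U=j_D(\vec U)_\kappa$. Each $X\in U$ reflects to $D$-almost every $\gamma$, and $r(\kappa)=[r\rest\kappa]_D$. If $r(\kappa)=j<\kappa$, then $D$-almost every $\gamma$ has rank $j$, whence $r(\kappa)>j$. So $r(\kappa)=\kappa$, and $r(\gamma)=\gamma$ for $D$-almost every $\gamma$. The same argument applies to the two top measures of $\sword$. The rank of a diagonal structure equals its top, which can be increased by iterating $U$.
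\end{proof}

For a regular $\tau$, say that $M$ is \emph{$(\eta,\tau)$-generated} if $H$ is the union of an increasing sequence $\langle h_\zeta\mid\zeta<\tau\rangle$ of elements of $H$, each of size $\le\eta$ in $H$.

\begin{lem}\label{l:cof}
Suppose $M_0$ is $(\eta,\tau)$-generated and all critical points exceed $\eta$. Let $\gamma$ be regular in $M_\beta$, and larger than $\eta$ and all $\kappa_\alpha$ with $\alpha<\beta$. If $\cf(\gamma)\ne\tau$, then the thread of $\gamma$ is club in $\gamma$.
\end{lem}

\begin{proof}
Suppose first that some $\epsilon\in[\eta,\gamma)$ bounds the critical points. The sets $\{g(\vec\xi)\mid g\in i_{0\beta}(h_\zeta),\ \vec\xi\le\epsilon\}$ belong to $M_\beta$ and have size $<\gamma$ there. They increase with $\zeta$ and cover $\gamma$. So $\cf(\gamma)=\tau$.

Now suppose $\gamma=\sup_{\alpha<\beta}\kappa_\alpha$ and its thread is bounded. Choose a successor stage $\alpha<\beta$ beyond the thread with $\gamma=i_{\alpha\beta}(\bar\gamma)$. By the first case, $\cf(\bar\gamma)=\tau$. Until stage $\beta$, the images of $\bar\gamma$ are regular and above the current critical point. So $i_{\alpha\beta}$ is continuous at $\bar\gamma$, and again $\cf(\gamma)=\tau$.
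\end{proof}

\section{Iterating along the cofinalities}

Call a proper class partition \emph{Mahlo} if there are arbitrarily large regular cardinals in which $\{\gamma\mid A(\gamma)=\gamma\}$ is stationary.

\begin{thm}\label{t:suff}
Let $M$ be an iterable structure with top $\kappa$, and let $\omega\le\eta<\kappa$. Let $a:\eta+1\to\eta+1$ and $x\subseteq\eta$ belong to $H$. Assume that either
\begin{enumerate}
\item[(a)] $\theta\le\eta$ and $M$ has rank $>\theta$, or
\item[(b)] $M$ is diagonal.
\end{enumerate}
Then there is a set $T\in V$ with the following property. Let $R$ be a partition in a set-generic extension, of length $\theta$ in case (a) and Mahlo in case (b), with $A\rest(\eta+1)=a$. Then $T$ is the theory of $(L[A,x],\in,A,x,\xi)_{\xi\le\eta}$.
\end{thm}

We first prepare $M$ in $V$. Take a countable $Z\prec M$ containing $\eta,a,x,\vec U$, and replace $H$ by the transitive collapse of $\bigcup\{h\in Z\mid H\models|h|\le\eta\}$. This union is elementary in $(H,\in)$ and closed under $z\mapsto U\cap z$. The hypotheses are preserved, and $M$ is now $(\eta,\omega)$-generated.

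Next delete from $\Delta$ all $\gamma\le\eta$ and, in case (a), all $\gamma$ with $r(\gamma)>\theta$. We keep the function $r$ on what remains. The following then holds in $M$ and in its iterates.
\begin{itemize}
\item[$(*)$] Every $X\in U_\gamma$ reflects to some $\gamma'\in\Delta$ with $r(\gamma')=\min(\gamma',j)$, provided that $\gamma\in\Delta$ and $1\le j<r(\gamma)$, or that $\gamma$ is the top and $1\le j\le\theta$ in case (a), $1\le j\le\gamma$ in case (b).
\end{itemize}

Fix $R$ as in the theorem, and work in the extension containing it.

\begin{defn}
We define an iteration of $M$ of length $\mathrm{Ord}$. A stage $\beta$, or its critical point, is \emph{principal} if $\kappa_\beta\in\Delta^\beta$ and $A(\kappa_\beta)=r^\beta(\kappa_\beta)$. A cardinal in $\Delta^\beta$ is \emph{finished} if its thread contains infinitely many principal points. At stage $\beta$ we use the measure on the least unfinished member of $\Delta^\beta$. If there is none, we use the top measure.
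\end{defn}

\begin{lem}\label{l:iter}
\begin{enumerate}
\item The critical points increase, and finished cardinals have cofinality $\omega$.
\item If $\eta<\gamma\le\kappa_\beta$, $\gamma$ is regular in $M_\beta$ and $\cf(\gamma)>\omega$, then $\gamma$ is a critical point whose thread is club in $\gamma$.
\item If $\kappa_\beta\in\Delta^\beta$, then $A(\kappa_\beta)\le r^\beta(\kappa_\beta)$.
\item The critical points at which the top measure is used form a club class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All members of $\Delta^{\beta+1}$ up to $\kappa_\beta$ are finished, and they stay so. Hence the critical points increase. At the supremum of the first $\omega$ principal stages of a thread, the cardinal being iterated is the supremum of their critical points. It is then finished and is never moved again.

(2) Let $\alpha$ be least with $\kappa_\alpha\ge\gamma$. By Lemma \ref{l:cof}, the thread of $\gamma$ in $M_\alpha$ is club, so $\gamma$ is in $\Delta^\alpha$ or is the top. It is not finished, by (1), so $\kappa_\alpha=\gamma$.

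(3) We may assume $j=r^\beta(\kappa_\beta)<\kappa_\beta$. We show that $\cf(\kappa_\beta)\le\rho_j$. Otherwise, by (2), the thread of $\kappa_\beta$ has infinitely many points above $j$ of cofinality $\rho_j$. Each of them had rank $j$ when it was used, so it is principal. Then $\kappa_\beta$ would be finished.

(4) The class is closed, by the definition of the iteration. Let $\mu>\eta$ be regular, with $\mu>\rho_\theta$ in case (a) and with $\{\gamma<\mu\mid A(\gamma)=\gamma\}$ stationary in case (b). By (2), $\mu=\kappa_\beta$ for some $\beta$. Suppose $\mu\in\Delta^\beta$. The proof of (3) shows that we are in case (b) and $r^\beta(\mu)=\mu$. Then every point of the thread was equal to its rank, so stationarily many are principal, a contradiction. Hence the top measure is used at $\mu$.
\end{proof}

Fix a stage $\Omega$ at which the top measure is used. Put $N=M_\Omega$, $\delta=\kappa_\Omega$ and $i_\beta=i_{\beta\Omega}$. Until the end of the section $\Delta,r,U_\gamma$ refer to $N$. All members of $\Delta$ are finished. We shall see that
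\[
S=\{(\kappa_\beta,A(\kappa_\beta))\mid\beta<\Omega,\ A(\kappa_\beta)>0\}
\]
is generic over $N$ for the clopen algebra of the following space.

\begin{defn}
Work in $N$. The points are the finite sets $s\subseteq\delta\times\delta$. For $\xi<\gamma\in\Delta$, put
\[
s+_\gamma\xi=s\cup\{(\xi,\min(\xi,r(\gamma)))\}.
\]
A set $O$ is \emph{open} if for all $s\in O$ and $\gamma\in\Delta$ we have $s+_\gamma\xi\in O$ for $U_\gamma$-almost all $\xi$. Let $O^0=O$. Obtain $O^{\zeta+1}$ by adding to $O^\zeta$ each $s$ for which there is a $\gamma\in\Delta$ with $s+_\gamma\xi\in O^\zeta$ for $U_\gamma$-almost all $\xi$. Take unions at limits. The sequence stabilizes at the closure $\overline O$.
\end{defn}

\begin{lem}\label{l:clopen}
If $O$ is open, then $\overline O$ is clopen.
\end{lem}

\begin{proof}
The complement of $\overline O$ is open because the $U_\gamma$ are ultrafilters. Unions of open sets are open, so it suffices to show that $O^1$ is open. Let $\gamma$ witness $s\in O^1\setminus O$, and let $\gamma'\in\Delta$. If $\gamma'=\gamma$, then almost all $s+_{\gamma'}\xi'$ are in $O$. Otherwise, for $U_\gamma$-almost all $\xi$, for $U_{\gamma'}$-almost all $\xi'$, we have $s+_\gamma\xi+_{\gamma'}\xi'\in O$. These two quantifiers commute, by the completeness of the larger measure. So $s+_{\gamma'}\xi'\in O^1$ for almost all $\xi'$.
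\end{proof}

For a finite $\sigma\subseteq\Omega$, let $N_\sigma$ consist of all $i_0(f)(\vec\gamma)$, where $f\in H$ and $\vec\gamma$ lists $\{\kappa_\beta\mid\beta\in\sigma\}$. Then $N_\sigma\prec(N,\in)$, and $\ran(i_\beta)$ is the union of the $N_\sigma$ with $\sigma\subseteq\beta$.

\begin{defn}
A finite $\sigma\subseteq\Omega$ is a \emph{support} if for each $\beta\in\sigma$:
\begin{enumerate}
\item[(i)] $i_\beta(\kappa_\beta)\in N_{\sigma\cap\beta}$;
\item[(ii)] $A(\kappa_\beta)\in N_{\sigma\cap\beta}$, unless $A(\kappa_\beta)=\kappa_\beta$;
\item[(iii)] $\sigma$ contains all principal stages on the thread of $\kappa_\beta$ in $M_\beta$.
\end{enumerate}
We put $s_\sigma=\{(\kappa_\beta,A(\kappa_\beta))\mid\beta\in\sigma,\ A(\kappa_\beta)>0\}$, so that $s_\sigma\in N_\sigma$.
\end{defn}

Each $\beta$ requires only finitely many smaller stages, since $\kappa_\beta$ is unfinished. By K\"onig's lemma, every finite subset of $\Omega$ is contained in a support. Initial segments and finite unions of supports are supports.

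\begin{lem}\label{l:hull}
Let $\sigma$ be a support, $\beta\in\Omega\setminus\sigma$, and $Y\in N_\sigma$ a subset of $\delta$.
\begin{enumerate}
\item $N_\sigma\cap\ran(i_\beta)=N_{\sigma\cap\beta}$.
\item If $Y\cap\kappa_\beta\in U^\beta$, then $\kappa_\beta\in Y$.
\item If $\beta$ is principal, $\gamma=i_\beta(\kappa_\beta)$ and $Y\cap\gamma\in U_\gamma$, then $\kappa_\beta\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Everything is immediate if $\sigma\subseteq\beta$. Otherwise let $\alpha=\max\sigma$, $\sigma'=\sigma\cap\alpha$ and $\gamma'=i_\alpha(\kappa_\alpha)\in N_{\sigma'}$. Every $y\in N_\sigma$ is $g(\kappa_\alpha)$ for a function $g\in N_{\sigma'}$ on $\gamma'$. A subset of $\gamma'$ in $\ran(i_\alpha)$ contains $\kappa_\alpha$ iff it is in $U_{\gamma'}$.

So if $y\in\ran(i_\alpha)$, then $g$ has the constant value $y$ almost everywhere, and $y\in N_{\sigma'}$. If $y=Y$, then the set
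\[
\{\xi<\delta\mid\{\zeta<\gamma'\mid\xi\in g(\zeta)\}\in U_{\gamma'}\}
\]
belongs to $N_{\sigma'}$ and agrees with $Y$ below $\kappa_\alpha$. (When $\gamma'=\delta$, use in these definitions $i_0(U\cap h)$ in place of the top measure, for a large enough $h\in H$.)

Remove the stages above $\beta$ one at a time. This gives (1). It also gives a set $Y^*\in\ran(i_\beta)$ which agrees with $Y$ below $\kappa_\alpha$, where now $\alpha=\min(\sigma\setminus\beta)$. Item (2) follows, and so does (3) once we show $\kappa_\alpha\ge\gamma$.

Suppose $\kappa_\alpha<\gamma$, and let $\gamma'=i_\alpha(\kappa_\alpha)$. By (i), $\gamma'\in\ran(i_\beta)$. This range omits $[\kappa_\beta,\gamma)$, so $\gamma'\ge\gamma$. Likewise $\gamma\in\ran(i_\alpha)$, which omits $[\kappa_\alpha,\gamma')$, so $\gamma\ge\gamma'$. Thus $\beta$ is a principal stage on the thread of $\kappa_\alpha$, and (iii) gives $\beta\in\sigma$, a contradiction.
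\end{proof}

\begin{lem}\label{l:open}
Let $\sigma$ be a support and let $O\in N_\sigma$ be open.
\begin{enumerate}
\item If $s_\sigma\in O$, then $s_{\sigma'}\in O$ for every support $\sigma'\supseteq\sigma$.
\item If $s_\sigma\in\overline O$, then $s_{\sigma'}\in O$ for some support $\sigma'\supseteq\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Adding the new stages in increasing order, we may assume that $\sigma'=\sigma\cup\{\beta\}$, $\beta\notin\sigma$ and $j=A(\kappa_\beta)>0$. Let $j^*=j$ if $j<\kappa_\beta$, and $j^*=\delta$ otherwise. By (ii), the set
\[
Y=\{\xi<\delta\mid s_\sigma\cup\{(\xi,\min(\xi,j^*))\}\in O\}
\]
is in $N_\sigma$. We need $\kappa_\beta\in Y$. As $O$ is open,
\[
Y\cap\gamma\in U_\gamma\quad\text{for all }\gamma\in\Delta\text{ with }r(\gamma)=\min(\gamma,j^*).
\]
If $\beta$ is principal, then $\gamma=i_\beta(\kappa_\beta)$ is such a cardinal, and Lemma \ref{l:hull}(3) applies. If not, then $\kappa_\beta$ is the top of $M_\beta$ or $j<r^\beta(\kappa_\beta)$, by Lemma \ref{l:iter}(3). By $(*)$, every set in $U^\beta$ reflects to such a cardinal $\gamma<\kappa_\beta$. The set $\kappa_\beta\setminus Y$ does not. So $Y\cap\kappa_\beta\in U^\beta$, and Lemma \ref{l:hull}(2) applies.

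(2) We use induction on the least $\zeta$ with $s_\sigma\in O^\zeta$. If $\zeta=\zeta'+1$, then by elementarity $\zeta'\in N_\sigma$, and there is $\gamma\in\Delta\cap N_\sigma$ with
\[
Y=\{\xi<\gamma\mid s_\sigma+_\gamma\xi\in O^{\zeta'}\}\in U_\gamma .
\]
Since $\gamma$ is finished, there is a least principal stage $\beta\notin\sigma$ on its thread. We have $A(\kappa_\beta)=\min(\kappa_\beta,r(\gamma))$, and $\gamma\in N_{\sigma\cap\beta}$ by Lemma \ref{l:hull}(1). Hence $\sigma\cup\{\beta\}$ is a support. By Lemma \ref{l:hull}(3), $s_{\sigma\cup\{\beta\}}=s_\sigma+_\gamma\kappa_\beta\in O^{\zeta'}$, and the induction hypothesis applies.
\end{proof}

Consider the infinitary propositional formulas in $N$ built by negations and arbitrary disjunctions from variables $p_{\xi,j}$, for $\xi,j<\delta$. We regard $S$ as the assignment making $p_{\xi,j}$ true iff $(\xi,j)\in S$. In $N$, define clopen sets $\|\phi\|$ by recursion:
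\begin{itemize}
\item $\|p_{\xi,j}\|=\{s\mid(\xi,j)\in s\}$;
\item $\|\neg\phi\|$ is the complement of $\|\phi\|$;
\item $\|\bigvee_l\phi_l\|$ is the closure of $\bigcup_l\|\phi_l\|$, which is clopen by Lemma \ref{l:clopen}.
\end{itemize}

\begin{lem}\label{l:truth}
If $\sigma$ is a support and $\phi\in N_\sigma$, then $S\models\phi$ iff $s_\sigma\in\|\phi\|$.
\end{lem}

\begin{proof}
By Lemma \ref{l:open}(1), applied to $\|\phi\|$ and to its complement, enlarging $\sigma$ does not affect whether $s_\sigma\in\|\phi\|$. This proves the atomic case. We continue by induction, negations being trivial.

Let $\phi=\bigvee_l\phi_l$. If $S\models\phi_l$, enlarge $\sigma$ so that $\phi_l\in N_\sigma$. Then $s_\sigma\in\|\phi_l\|\subseteq\|\phi\|$. Conversely, if $s_\sigma\in\|\phi\|$, Lemma \ref{l:open}(2) gives $\sigma'\supseteq\sigma$ and $l$ with $s_{\sigma'}\in\|\phi_l\|$. By elementarity we can take $\phi_l\in N_{\sigma'}$, so $S\models\phi_l$.
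\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff}]
Let $\alpha<\delta$ be a limit ordinal and $\gamma=\cf^N(\alpha)$, so that $A(\alpha)=A(\gamma)$. If $\gamma\le\eta$, this value is $a(\gamma)$. If $\gamma>\eta$, then by Lemma \ref{l:iter}(2) it is the $j$ with $(\gamma,j)\in S$, or $0$ if there is no such $j$. Thus each statement ``$A(\alpha)=j$'' is expressed by a propositional formula, uniformly in $N$.

Let $\varphi$ be a sentence in the language of the theorem. By the usual recursion on terms for relatively constructible sets, the statement that $\varphi$ holds in $(L_\delta[A,x],\in,A,x)$ is also expressed by a propositional formula. This formula is defined in $N$ from $\varphi,a,x$. So it is $i_0(\phi)$, for a formula $\phi\in H$ that depends neither on $R$ nor on $\Omega$.

The empty set is a support, and $i_0(\phi)\in N_\varnothing$. By Lemma \ref{l:truth} and elementarity,
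\[
(L_\delta[A,x],\in,A,x)\models\varphi\iff\varnothing\in\|i_0(\phi)\|^N\iff\varnothing\in\|\phi\|^M .
\]
Let $T$ be the set of $\varphi$ for which the right-hand side holds. By Lemma \ref{l:iter}(4) and the reflection theorem, we can choose $\delta$ so that the left-hand side is equivalent to the truth of $\varphi$ in $(L[A,x],\in,A,x)$.
\end{proof}

\section{Changing the theory when the rank is small}

\begin{thm}\label{t:nec}
Suppose there is no iterable structure of rank $\ge1+\theta$. Then there are two set-generic extensions in which $\theta$ is countable and the models $(C_R,\in)$ have different theories. Here $R$ consists of the first $\theta+1$ infinite regular cardinals of the respective extension.
\end{thm}

We assume the hypothesis throughout this section. By Lemma \ref{l:exist}, $\sword$ does not exist, so we can use the core model $K$ for measures of order zero. An active mouse, with its total measures, is an iterable structure and so has a rank. We need the following facts, which hold in all set-generic extensions. For the first three see \cite[Chapters 6 and 7]{Z}.
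\begin{itemize}
\item[(K1)] $K$ is a universal weasel, satisfies GCH, and is unchanged by set forcing. The core model of any inner model of ZFC is a weasel.
\item[(K2)] A universal weasel is a simple normal iterate of $K$. If a weasel $W$ is not universal, then in its coiteration with $K$ the $W$-side is simple and the $K$-side iterates past it. That is, there is a club class $I$ of ordinals closed under the maps of the $W$-side, such that the $K$-side does not truncate after $\min I$, and its maps $i_{\alpha\beta}$ have critical point $\alpha$ and send $\alpha$ to $\beta$, for $\alpha<\beta$ in $I$.
\item[(K3)] An elementary embedding of $K$ into a transitive class is an iteration map. In particular, its critical point is measurable in $K$.
\item[(K4)] If $\gamma>\omega_2$ is regular in $K$ and $\cf(\gamma)<|\gamma|$, then $\gamma$ is measurable in $K$ and $\cf(\gamma)=\omega$. This is the covering theorem of \cite{Cox}, since uncountable cofinality would require Mitchell order at least $\cf(\gamma)$.
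\end{itemize}

\begin{lem}\label{l:pull}
No set-generic extension has an active mouse of rank $\ge1+\theta$.
\end{lem}

\begin{proof}
Otherwise there are countable ones after forcing with some $\mathrm{Col}(\omega,\lambda)$. There, simultaneously coiterate all those among them which are least in the mouse order. This gives a common simple iterate, which is active and of rank $\ge1+\theta$. It is ordinal definable, so by homogeneity it is in $V$.
\end{proof}

\begin{lem}\label{l:univ}
In any set-generic extension, if $R$ has length $\theta$, then $W=K^{C_R}$ is a simple normal iterate of $K$.
\end{lem}

\begin{proof}
Suppose not, and take $I$ as in (K2), with $\alpha_0=\min I$ large and in particular above $\rho_\theta$. Let $k_{\alpha\beta}:W_\alpha\to W_\beta$ be the maps of the $W$-side. For $\alpha\ge\alpha_0$, let $M_\alpha$ be the active initial segment of the $K$-side model whose top measure is the image of the measure used at stage $\alpha_0$.

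The functions into $M_\alpha$ used by the fine ultrapowers belong to $M_\alpha$, since they are coded by subsets of its top, which lies below the relevant projectum. So, ignoring idle stages, the $M_\alpha$ form an iteration in the sense of Section 1, and we use that notation. Let $\tau$ be the cofinality of the height of $M_{\alpha_0}$. Then $M_{\alpha_0+1}$ is $(\alpha_0,\tau)$-generated, by the sets $\{i_{\alpha_0,\alpha_0+1}(f)(\alpha_0)\mid f\in z\}$ for proper initial segments $z$ of $M_{\alpha_0}$.

Fix a limit point $\Omega$ of $I$ with $\cf(\Omega)>|M_{\alpha_0}|^+$. As neither side truncates any more, $M_\Omega$ and $W_\Omega$ have the same subsets of $\Omega$ and the same measurable cardinals below $\Omega$.

We first check that the $W$-side is idle on a final segment of $\Omega$. Choose $\alpha_1\in I\cap(\alpha_0,\Omega)$ with $\ran(i_{\alpha_0\Omega})\subseteq\ran(k_{\alpha_1\Omega})$. Suppose the $W$-side uses a measure on $\gamma$ at a stage $\alpha\in[\alpha_1,\Omega)$. The earlier critical points are below $\gamma$, so $\ran(i_{\alpha\Omega})\subseteq\ran(k_{\alpha\Omega})$. Hence $\gamma\notin\ran(i_{\alpha\Omega})$, and the $K$-side also uses a measure on $\gamma$ at this stage. For $X\subseteq\gamma$ in $M_\alpha$ we have $i_{\alpha\Omega}(X)=k_{\alpha\Omega}(X')$ with $X'\cap\gamma=X$. So the two measures are equal, which is impossible in a coiteration.

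Thus $k=k_{0\Omega}$ has all its critical points below $\alpha_1$. It is therefore continuous at ordinals of $W$-cofinality $>\alpha_1$. Put $\epsilon=k(\alpha_1)<\Omega$. We use two further properties of $k$.
\begin{itemize}
\item[(I)] If $\gamma=\sup k[\bar\gamma]>\epsilon$ is regular in $W_\Omega$, then $k(\bar\gamma)=\gamma$. Otherwise $\cf^W(\bar\gamma)\le\alpha_1$, and $\gamma$ would have cofinality $\le\epsilon$ in $W_\Omega$.
\item[(II)] If $X\in W_\Omega$ is a set of ordinals, then $k^{-1}[X]\in W$. Indeed $X=k(f)(\vec\xi)$ for finitely many critical points $\vec\xi$. The ultrafilter derived from $k$ and $\vec\xi$ is in $W$, since it comes from a finite iteration of $W$.
\end{itemize}

Call $\bar\gamma$ \emph{good} if it is regular and not measurable in $W$, $\epsilon<k(\bar\gamma)<\Omega$, and $\cf(\bar\gamma)\ne\tau$. Then $\cf(k(\bar\gamma))=\cf(\bar\gamma)$. By Lemma \ref{l:cof}, $k(\bar\gamma)$ acquires a club thread. Since it is not measurable in $M_\Omega$, it is a critical point $\kappa_\beta$. Write $r^*(\bar\gamma)$ for the rank of $U^\beta$. Let $J=(\theta+1)\setminus\{A(\tau)\}$, and put $e(j)=1+\otp(J\cap j)$.

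\begin{claim}
If $j\in J$, $\bar\delta$ is good and $\cf(\bar\delta)>\rho_j$, then $r^*(\bar\delta)>e(j)$.
\end{claim}

We use induction on $j$. The induction hypothesis gives $r^*(\bar\gamma)\ge e(j)$ for all good $\bar\gamma$ with label $j$. Let $k(\bar\delta)=\kappa_\beta$, and suppose that $X\in U^\beta$ reflects to no cardinal of rank $\ge e(j)$. Choose $\kappa_\alpha>\epsilon$ on the thread of $\kappa_\beta$ with $X\in\ran(i_{\alpha\beta})$.

For $\alpha\le\alpha'<\beta$, we have $\kappa_{\alpha'}\in X$ iff $i_{\alpha'\beta}^{-1}(X)\cap\kappa_{\alpha'}\in U^{\alpha'}$. This holds when $\kappa_{\alpha'}$ is on the thread. By the choice of $X$, it fails when $\kappa_{\alpha'}$ is off the thread and $U^{\alpha'}$ has rank $\ge e(j)$. Consequently $k$ maps the set
\[
P=\{\bar\gamma<\bar\delta\mid\bar\gamma\text{ is regular and not measurable in }W,\ A(\bar\gamma)=j,\ \kappa_\alpha<k(\bar\gamma)\in X\}
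\]
into the thread. By (II), $P\in C_R$. Moreover $P$ is cofinal in $\bar\delta$. Indeed, the $\bar\gamma$ with $\sup k[\bar\gamma]$ on the thread form a club in $\bar\delta$, and by (I) all its sufficiently large points of cofinality $\rho_j$ are in $P$.

If $f\in W$ maps $\bar\delta$ into a smaller ordinal, then $k(f)$ is constant on a tail of the thread, so $f$ is constant on a tail of $P$. The tails of $P$ therefore generate a $W$-ultrafilter in $C_R$ whose ultrapower map has critical point $\bar\delta$. The ultrapower is well-founded because $\cf(\bar\delta)>\omega$. By (K3) applied in $C_R$, $\bar\delta$ is measurable in $W$. This contradiction proves the claim.

Finally take $\delta\in I\cap(\epsilon,\Omega)$ of cofinality $|M_{\alpha_0}|^+$. By (I), $k(\delta)=\delta$, so $\delta$ is good. The claim applies to it for every $j\in J$. So the mouse $M_\delta$ has rank at least $1+\otp(J)\ge1+\theta$, contrary to Lemma \ref{l:pull}.
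\end{proof}

\begin{lem}\label{l:succ}
Let $i:K\to W$ be the map of a simple normal iteration. Let $\chi$ be an infinite cardinal of $K$, and put $\hat\chi=\sup i[\chi]$. Every successor cardinal $\mu$ of $W$ with $\hat\chi<\mu\le i(\chi^{+K})$ satisfies $\cf(\mu)=\cf(\chi^{+K})$.
\end{lem}

\begin{proof}
The map $i$ is continuous at $\chi^{+K}$, so we may assume $\mu\le i(\chi)$. Write $\mu=\epsilon^{+W}$, so that $\hat\chi\le\epsilon$. Each ordinal below $\mu$ is $i(f)(\vec\xi)$, with $\vec\xi\le\epsilon$ and $f:\chi^{<\omega}\to\chi$ in $K$. Enumerate these functions in $K$ in type $\chi^{+K}$.

A proper initial segment of the enumeration is the range of some $c\in K$ with domain $\chi$. The ordinals it produces lie in $\{i(c)(\zeta)(\vec\xi)\mid\zeta<\hat\chi,\ \vec\xi\le\epsilon\}$. This set has size $\le\epsilon$ in $W$, so its intersection with $\mu$ is bounded. Thus $\mu$ is an increasing union, indexed by $\chi^{+K}$, of bounded sets.
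\end{proof}

The next lemma uses a variant of Namba forcing. The argument is that of Rubin and Shelah \cite{RS}.

\begin{lem}\label{l:namba}
Let $D$ be a countable nonempty set of regular uncountable cardinals. Some forcing gives each member of $D$ cofinality $\omega$, while every regular uncountable $\mu\notin D$ keeps uncountable cofinality.
\end{lem}

\begin{proof}
List $D$ as $\langle\lambda_m\mid m<\omega\rangle$, each member appearing infinitely often. A condition is a tree of finite sequences $t\in\prod_{l<|t|}\lambda_l$ with a stem, such that every node of length $m$ extending the stem has $\lambda_m$ immediate successors. The generic branch gives each member of $D$ cofinality $\omega$.

Let $T$ force $\dot f:\omega\to\mu$. By the usual fusion for Laver trees, we may assume that for each $n$, every branch of $T$ passes through a node $t$ such that the restriction $T_t$ decides $\dot f(n)$.

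For $\beta<\mu$, consider the following game, which starts at the stem. At a node of length $m$, player I deletes fewer than $\lambda_m$ immediate successors, and II moves to one of the others. Player I wins if a node $t$ is reached at which $T_t$ decides a value of $\dot f$ that is $\ge\beta$. The game is open, hence determined. If II has a winning strategy, her winning positions give a condition forcing $\ran(\dot f)\subseteq\beta$.

So suppose that I has a winning strategy $\Sigma_\beta$ for each $\beta<\mu$. Take an elementary submodel $Z$ of a large $H(\chi)$ containing all these data, with $\beta=Z\cap\mu\in\mu$. Then II can play against $\Sigma_\beta$ while staying in $Z$. If $\lambda_m<\mu$, all successors of the current node are in $Z$. If $\lambda_m>\mu$, then $Z$ contains a successor deleted by no $\Sigma_{\beta'}$. All values decided along this play lie in $Z\cap\mu=\beta$, a contradiction.
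\end{proof}

\begin{lem}\label{l:code}
Let $V_1$ be a set-generic extension and let $x\subseteq\omega$ be in $V_1$. There is an $\omega_1$-preserving extension $V_2$ of $V_1$ in which $x\in C_R$ for every $R$ of length $\theta$ with $\rho_1=\omega_1$.
\end{lem}

\begin{proof}
Successors and alephs in this proof are those of $V_1$ unless marked. Choose singular cardinals $\omega_3<\chi_0<\chi_1<\cdots$, with $\cf(\chi_n)=\omega$ if $n\in x$ and $\cf(\chi_n)=\omega_1$ otherwise. By (K4), in $V_1$ every successor cardinal $\mu>\omega_2$ of $K$ has $\cf(\mu)=|\mu|$. In particular $\chi_n^{+K}=\chi_n^+$.

Obtain $V_2$ from Lemma \ref{l:namba} with $D=\{\chi_n^+\mid n<\omega\}$. In $V_2$, a successor cardinal of $K$ above $\omega_2$ has label $0$ iff it lies in one of the intervals $[\chi_n^+,\chi_n^{++})$.

Let $i:K\to W=K^{C_R}$ be given by Lemma \ref{l:univ}. Consider the limit cardinals $\beta>i(\omega_3)$ of $W$ such that $\beta^{+W}$ has label $0$, while all sufficiently large successor cardinals of $W$ below $\beta$ have nonzero label. By Lemma \ref{l:succ}, these are exactly $\hat\chi_0,\hat\chi_1,\dots$. So this sequence belongs to $C_R$. Since $\cf(\hat\chi_n)=\cf(\chi_n)$, we get $x=\{n\mid A(\hat\chi_n)=0\}\in C_R$.
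\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nec}]
In $V$, let $\nu>\theta$ be a singular cardinal of cofinality $\omega_3$. By (K4), $\nu^{+K}=\nu^+$ and $\omega_3\le\cf^K(\nu)<\omega_4$. Put
\[
B=\{\alpha<\nu^+\mid\cf^K(\alpha)<\cf^K(\nu)\}.
\]
By (K4) again, $B$ contains all ordinals below $\nu^+$ of cofinality $\omega_2$, and none of cofinality $\omega_4$. So $B$ is stationary and costationary. It remains so in $V[g]$, where $g$ is generic for $\mathrm{Col}(\omega,\nu)$ and $\omega_1=\nu^+$.

Let $\psi$ be the sentence: ``$\omega_1$ is the successor in $K$ of a cardinal $\nu$, and $\{\alpha<\omega_1\mid\cf^K(\alpha)<\cf^K(\nu)\}$ contains a club.''

Preserving $\omega_1$, add a club $E$ contained either in $B$ or in its complement, as we choose \cite{BHK}. By ccc forcing \cite{JS}, add a real $y$ coding $E$ relative to an almost disjoint $\omega_1$-sequence from $L[K|\nu^+,g]$. Let $x$ code $g$, $y$ and $K|\nu$, and apply Lemma \ref{l:code}. In the final model $x\in C_R$, so $\nu^+$ is the $\omega_1$ of $C_R$.

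Let $i:K\to W=K^{C_R}$ be the iteration map. We claim that $i$ moves no ordinal $\le\nu^+$. Otherwise the first measure $U$ used is on some $\gamma<\nu$, so $U\in C_R$, while $\gamma$ is not measurable in $W$. Copy the iteration along $j_U:K\to\Ult(K,U)$. This embeds each of its later models into an iterate of $\Ult(K,U)$, by a map that agrees with $j_U$ on the subsets of $\gamma$. Hence $\Ult(W,U)$ is well-founded, which contradicts (K3) in $C_R$.

Thus $W|\nu^+=K|\nu^+$, and so $E\in C_R$. Therefore $C_R\models\psi$ if we chose $E\subseteq B$, and $C_R\models\neg\psi$ otherwise.
\end{proof}

\section{The main theorem}\label{s:main}

\begin{thm}\label{t:main}
Let $\theta\ge1$ be an ordinal.
\begin{enumerate}
\item If there is an iterable structure of rank $\ge\theta+1$, then $\Abs(\theta)$ holds. Moreover, for partitions $R,R'$ as in Definition \ref{d:part}, the equivalence $C_R\equiv C_{R'}$ holds with a predicate for the labels and with ordinal parameters below $\min(\rho_1,\rho_1')$.
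\item If $\Abs(\theta)$ holds, then there is an iterable structure of rank $\ge1+\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take any infinite $\eta$ with $\theta\le\eta<\min(\rho_1,\rho_1')$. Iterate the top measure in $V$ until the top exceeds $\eta$. The rank is still greater than $\theta$. Now apply Theorem \ref{t:suff}(a) with $a$ constantly $0$ and $x=\varnothing$. Item (2) follows from Theorem \ref{t:nec}.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For $1\le n<\omega$, the theory of $C^*_{<\lambda_1,\dots,<\lambda_n}$ is set-forcing absolute and independent of the $\lambda_i$ if and only if there is an iterable structure of rank $\ge n+1$.
\item Let $\Theta$ be a limit ordinal or $\mathrm{Ord}$. Then $\Abs(\theta)$ holds for all $\theta<\Theta$ if and only if for each $\theta<\Theta$ there is an iterable structure of rank $\ge\theta$.
\item If there is a measurable cardinal of Mitchell order at least 2, or if $\sword$ exists, then $\Abs(\theta)$ holds for every $\theta$.
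\end{enumerate}
\end{cor}

\begin{proof}
Items (1) and (2) are immediate from Theorem \ref{t:main}. For (3), use Lemma \ref{l:exist}.
\end{proof}

The next corollary answers the question of \cite{Y}.

\begin{cor}\label{c:omega}
Assume there is an iterable structure of rank $\ge\omega+1$, as is the case if there is a Woodin cardinal. Let $V[G]$ be a set-generic extension. Let $\vec\lambda$ and $\vec\lambda'$ be increasing $\omega$-sequences of regular uncountable cardinals in $V$ and in $V[G]$ respectively. Then
\[
\bigl(C^*_{<\vec\lambda}\bigr)^V\equiv\bigl(C^*_{<\vec\lambda'}\bigr)^{V[G]} .
\]
This holds whether the quantifiers are used uniformly or finitely many at a time.
\end{cor}

\begin{proof}
The set $R=\{\omega\}\cup\ran(\vec\lambda)\cup\{(\sup\vec\lambda)^+\}$ is a partition of length $\omega$. Either version of the model is definable in $(C_R,\in,A)$ by a formula independent of $\vec\lambda$. Apply Theorem \ref{t:main}(1).
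\end{proof}

\begin{cor}\label{c:all}
Assume there is a proper class of Woodin cardinals, and let $V[G]$ be a set-generic extension.
\begin{enumerate}
\item Let $R$ in $V$ and $R'$ in $V[G]$ be partitions of the same length $\theta$, with labels $A,A'$, and let $\eta\ge\theta$ be infinite. Then
\[
(C_R,\in,A,\xi)_{\xi\le\eta}\equiv(C_{R'},\in,A',\xi)_{\xi\le\eta}
\]
if and only if $A$ and $A'$ agree on $\eta+1$.
\item $(L[\cf],\in,\cf)^V\equiv(L[\cf],\in,\cf)^{V[G]}$.
\end{enumerate}
\end{cor}

\begin{proof}
There are arbitrarily large cardinals of Mitchell order at least 2. By Lemma \ref{l:exist}, every set belongs to an iterable diagonal structure with arbitrarily large top. So the nontrivial direction of (1) follows from Theorem \ref{t:suff}(a).

For (2), let $R$ be the class of all infinite regular cardinals. Then $A$ and $\cf$ are interdefinable, and $A(\gamma)=\gamma$ for inaccessible $\gamma$. Both $V$ and $V[G]$ have a proper class of Mahlo cardinals, so $R$ is Mahlo in both. Apply Theorem \ref{t:suff}(b) with $\eta=\omega$.
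\end{proof}

\begin{rem}
\begin{enumerate}
\item Corollary \ref{c:all}(1) covers the lengths $\theta\ge\rho_1$. There, some agreement between the labels is needed even without parameters. For $\theta=\omega_1$, the sentence ``the largest label has label $0$'' distinguishes $\rho_1=\omega_1$ from $\rho_1=\omega_2$.
\item Given any set of quantifiers $Q^{\cf}_{<\lambda}$, let $R$ be the least partition containing their cardinals, and let $x$ be the set of their indices in $R$. The resulting model is uniformly definable in $(L[A,x],\in,A,x)$. So by Theorem \ref{t:suff}, with a proper class of Woodin cardinals and for $x\in V$ and $\theta<\rho_1$, its theory depends only on $\theta$ and $x$. The quantifiers ``the cofinality is exactly $\lambda$'' are treated in the same way, by putting both $\lambda$ and $\lambda^+$ into $R$.
\end{enumerate}
\end{rem}

\section{Open questions}

For a single infinite $\theta$ our bounds differ by one: rank $\theta+1$ is sufficient and rank $\theta$ is necessary. The loss occurs in Lemma \ref{l:univ}, where the label $A(\tau)$ is discarded and may be among the last finitely many. We have not determined the exact hypothesis for $\Abs(\omega)$, nor for the absoluteness of the theory of $L[\cf]$.

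For infinite lengths, our converse concerns $C_R$. We do not know whether this model coincides with the one in which each formula mentions only finitely many quantifiers.

\end{document}
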